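# Completing Parametricity: Universes and Uniformity of Propositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polymorphic proposition is *uniform* if its meanings on related instantiations are logically equivalent. Anand and Morrisett gave a translation that proves uniformity in Coq when all quantifiers range over types in `Set` or `Prop`. Later translations of Coq's universes handle quantifiers over type operators by assuming univalence, which contradicts proof irrelevance.

We give a translation that proves uniformity at every universe level, with cumulativity and without univalence. Its main requirement is that the abstract types can be placed in a universe containing the domains of the quantifiers. It uses proof irrelevance, function extensionality and, above the lowest level, propositional extensionality. All three are necessary.

We also prove that the translation is complete. Over a simply typed interface of any order, a proposition is provably invariant under isomorphisms if and only if it is provably equivalent to one that the translation accepts. Over a first-order interface the same holds for total, one-to-one and arbitrary relations, in any combination.

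## 1 Introduction

Reynolds [1983] motivated parametricity with two professors who define the complex numbers differently, exchange classes, and still teach nothing false. That story is about theorems, whereas the abstraction theorem is about programs. The difference matters in Coq. The standard translation [Bernardy et al. 2012; Keller and Lasson 2012] relates two propositions whenever there is some relation between their proofs, so it relates `True` to `False`.

The IsoRel translation of Anand and Morrisett [2017] repairs this. It proves that related propositions are equivalent, provided that the relations for the abstract types are total and one-to-one. A second phase removes whichever of these assumptions the proof did not use. The calculus CoC⁻ of their abstraction theorem has no propositional quantifiers over types of higher universes, and it omits the rules `Prop ≤ Set` and `Set ≤ Type₁`.

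Some restriction is unavoidable. Compare two propositions about an abstract type `X`:

```
isNat X := ∀ F : Set → Prop, F nat → F X

denotEq X (seq : X → X → X) (x y : X) :=
  ∀ (M : Set → Set) (bind : ∀ A B : Set, M A → (A → M B) → M B)
    (d : X → M nat),
    (∀ a b, d (seq a b) = bind nat nat (d a) (λ _, d b)) → d x = d y
```

Both quantify over types in `Type₁`, and IsoRel rejects both. The first says that `X` is equal to `nat`, and we cannot prove it uniform. The second is uniform. Universe levels tell them apart: `denotEq` still typechecks with `X : Type₁`, while `isNat` does not.

Our translation, LevelRel, therefore fixes a level k. Abstract types live in `Type_k`, and all smaller universes are related by equality. The source language has implicit cumulativity, so a single type may be both an element of a small universe and a compound type with its own parametricity relation. We show that the resulting relations always agree. To make this possible, relations in LevelRel never mention proofs, and they are determined only up to logical equivalence.

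A further question is how much such a translation misses. Anand and Morrisett observe that every tool makes unnecessary assumptions on some input, and that rephrasing a proposition can help. We show that, for LevelRel and a large class of interfaces, a rephrasing always exists.

**Summary of Contributions:**

- An abstraction theorem with uniformity of propositions at every level k (Theorem 1). It allows both missing cumulativity rules, quantification over `Type_k` itself, and every closed Coq term of small enough type, including axioms. At k = 0 it uses only the axioms of IsoRel.
- A converse (Theorem 2). Up to provable equivalence, the accepted propositions are exactly the uniform ones. This holds for isomorphisms over simply typed interfaces, and for all four combinations of the two assumptions over first-order interfaces. We know of no earlier completeness theorem for such a translation.
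- Proofs that the bound on levels cannot be raised and that the axioms cannot be dropped (Section 3.2).

The proofs are on paper, and we have not implemented the translation. Section 5.4 lists what it does not cover.

## 2 Core Calculus

### 2.1 The ambient theory

Let **T** be the Calculus of Inductive Constructions with sorts Prop ≤ Type₀ ≤ Type₁ ≤ …, where Set is Type₀. It has three axioms:

- **PI**, proof irrelevance, which implies uniqueness of identity proofs (UIP);
- **FE**, dependent function extensionality;
- **PE**, propositional extensionality: (p ↔ q) → p = q.

**T** may contain further axioms. Its inductive types are universe polymorphic and cumulative. They include 0, 1, A + B, Σx:A, B and Wx:A, B, all declared in Type. The constructor of W is sup.

We identify convertible terms, and say that a type *lies in* a sort s if it is convertible to a term of type s. We use the following standard consequences of confluence, subject reduction and inversion (see Sozeau et al. [2025]).

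- **(F1)** Among sorts, products, applied variables and applied inductive types, two terms are convertible only if they have the same shape and convertible parts.
- **(F2)** If ∀x:A, B lies in Prop, so does B. If it lies in Type_j but not in Prop, then A and B lie in Type_j. If a +, Σ or W type lies in Type_j, so do its components. Sorts and inductive types declared in Type do not lie in Prop. For a variable X : D → Type_k, the type X t lies in no sort below Type_k.

Fix k ≥ 0. A type is *low* if it lies in Type_j for some j < k. For A, A′ : Type_k, heterogeneous equality is

  a ≅ a′ := ∃ e : A = A′, e⁎a = a′,

where e⁎ is transport. By UIP, ≅ is ordinary equality when A′ is A.

### 2.2 Classes of relations

For R : A → A′ → Prop we use the two properties of Anand and Morrisett:

  Total R := (∀a, Σa′, R a a′) × (∀a′, Σa, R a a′)

  OneToOne R := (∀a a₁′ a₂′, R a a₁′ → R a a₂′ → a₁′ = a₂′) ∧ (the symmetric statement).

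We write *to* and *from* for the two functions contained in Total R. A *class* α is a subset of {tot, one}, and α(R) says that R has the corresponding properties. We write **any** for the empty class and **iso** for the full one. If A = A′, then ≅ is iso. We write R ⇔ S for pointwise equivalence.

### 2.3 Accepted terms

A context declares *ordinary variables* x : A and *abstract types* X :^α D → Type_k. The index D may be absent, or may be a tuple of indices. The types A and D must be accepted in the preceding context.

There are two judgments, both about terms that are well typed in **T**. The judgment Γ ⊢ A :: α accepts A as a type of class α, and Γ ⊢ t : A accepts a term. Both are closed under the conversion of **T**, and a class may always be shrunk. We omit Γ below.

A type is *solid* if it has the form ∀y⃗, H, where H is a sort, an applied abstract type, or an inductive type declared in Type. By (F2), solid types do not lie in Prop. Solidity is preserved by substitution for ordinary variables.

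**Types.**

- (Abs) If X :^α D → Type_k is declared and t : D, then X t :: α.
- (Sort) Type_j :: iso for j < k, and Prop :: {tot}. If k ≥ 1, then Prop :: iso.
- (El) If t : Prop, or t : Type_j with j < k, then t :: iso.
- (Form) 0 :: iso and 1 :: iso. If A :: α and B :: β (with x : A in scope for the binders), then the types below are accepted with the indicated class. For ∀ we also require that tot ∈ α or that B is solid.

| type | has tot if | has one if |
|---|---|---|
| ∀x:A, B | α = iso and tot ∈ β | tot ∈ α and one ∈ β |
| Σx:A, B and A + B | tot ∈ α ∩ β | one ∈ α ∩ β |
| Wx:A, B | tot ∈ α and β = iso | one ∈ α and tot ∈ β |

**Propositions.**

- (Conn) True and False are accepted at type Prop, and accepted propositions are closed under ∧ and ∨.
- (Quant) If A :: {tot} and x : A ⊢ φ : Prop, then ∀x:A, φ and ∃x:A, φ are accepted at type Prop.
- (QuantT) If D :: iso and X :^iso D → Type_k ⊢ φ : Prop, then so are ∀X, φ and ∃X, φ.
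- (Eq) If A :: {one} and a, b : A, then a = b : Prop.

**Terms.**

- (Std) We have the usual rules for ordinary variables, λ, application, and the constructors and dependent eliminators of 0, 1, +, Σ and W. We also have the eliminator of False, and transport along an equation between accepted terms. Motives must be accepted types. Each rule includes the premises of (Form) for the compound types it mentions.
- (Proof) If φ : Prop is accepted, then so is every proof of φ in **T**.
- (Cum) If t : ∀y⃗:D⃗, s, where D⃗ is an accepted telescope and s ≤ Type_j with j < k, then t : ∀y⃗:D⃗, Type_j.
- (Const) Let k ≥ 1. If c : D is any closed term of **T** and D is accepted in the empty context, then c : D is accepted.

Weakening, and substitution of accepted terms for ordinary variables, are admissible by the usual induction.

Rule (Const) is strong. A closed low type is accepted by (Const) and (El), so every closed term of low type is accepted, however it was defined. The type formers of the low universes also come from (Const). For example, ∀x:A, B : Type_j is the constant λY Z, ∀x:Y, Z x applied to A and λx, B.

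## 3 Uniformity of Propositions

The lemmas of this section and the next are theorems of **T**.

### 3.1 Quantifiers and equality

**Lemma 1.** Let R : A → A′ → Prop.

(a) If R is total and φ x ↔ φ′ x′ whenever R x x′, then (∀x, φ x) ↔ (∀x′, φ′ x′), and likewise for ∃.

(b) If R is one-to-one, R a a′ and R b b′, then a = b ↔ a′ = b′.

*Proof.* For (a), move the bound variable across with *to* or *from*. For (b), if a = b then a′ and b′ are both related to a. The converse is symmetric. ∎

**Lemma 2.** Let R : D → D′ → Prop be iso. For every X : D → Type_k there are X′ : D′ → Type_k and X_r : ∀y y′, X y → X′ y′ → Prop such that X_r y y′ is iso whenever R y y′. The same holds starting from X′.

*Proof.* Let X′ y′ := X (*from* y′), and let X_r y y′ be ≅. If R y y′, then y = *from* y′. Hence X y = X′ y′, and ≅ is iso. ∎

### 3.2 Necessity of the assumptions

Domains of quantification in Type_{k+1} cannot be allowed in general.

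**Lemma 3.** For X : Type_k and x : X, let

  φ X x := ∀F : (∀Y : Type_k, Y → Prop), F bool true → F X x.

Then **T** refutes the uniformity of φ under isomorphisms.

*Proof.* Negation is an isomorphism from (bool, true) to (bool, false), and φ bool true holds. Assume φ bool false and take F Y y := (true ≅ y). We get true ≅ false, so true = false by UIP. ∎

The axioms cannot be dropped either. The translation below relates propositions by ↔, proofs by the complete relation, and functions pointwise.

**Lemma 4.** Over the axiom-free calculus, uniformity of the propositions accepted at a level k ≥ 1 implies PE, PI, and FE for types in Type_k.

*Proof.* Consider the proposition u = v, with u and v ordinary variables of a type of class iso. If a is related both to a and to b, then uniformity gives a = a ↔ a = b, so a = b.

For the type Prop this is PE. For a variable proposition it is PI. For ∀x:X, Y x, with X and Y abstract and related by = and ≅, it is FE. In this last case the relations are iso by UIP, which we already have. ∎

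## 4 Total and One-to-one Properties of Relations of Types

Let R relate A and A′. Let S x x′ relate B x and B′ x′; for sums, S has no arguments x, x′. The *lifted* relations are as follows.

- For ∀: f ~ f′ iff ∀x x′, R x x′ → S x x′ (f x) (f′ x′).
- For Σ: (a, b) ~ (a′, b′) iff R a a′ ∧ S a a′ b b′.
- For +: the two injections agree and their contents are related.
- For W, by recursion: sup a f ~ sup a′ f′ iff R a a′ ∧ ∀b b′, S a a′ b b′ → f b ~ f′ b′.

The types 0 and 1 carry equality.

The relation S takes no proof of R x x′ as an argument. Up to ⇔, a lifted relation depends only on R and on the values of S at related pairs, both up to ⇔. For W this follows by induction.

### 4.1 Closure of the classes

The next lemma adapts the corresponding lemmas of Anand and Morrisett to these relations.

**Lemma 5.** Suppose that α(R), and that β(S x x′) whenever R x x′. Then the lifted relation has the class given in the table of (Form).

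*Proof.* By symmetry we prove one half of each property.

*Functions.* For totality, given f, put f′ x′ := *to* (f (*from* x′)), using the totality of S (*from* x′) x′. If R x x′, then x = *from* x′ because R is one-to-one, so f x is related to f′ x′. For the one-to-one property, let f be related to g₁ and g₂. Then g₁ x′ and g₂ x′ are both related to f (*from* x′). So they are equal, and FE applies.

*Pairs and sums.* For totality, send the first component across and then the second. For the one-to-one property, the first components are equal, and after rewriting so are the second. Sums are handled by cases.

*Trees.* For totality, send sup a f to sup (*to* a) f′, where f′ b′ is the recursively computed image of f (*from* b′). The two trees are related because S a (*to* a) is one-to-one. For the one-to-one property, use induction on the tree. Let sup a f be related to sup a₁ f₁ and to sup a₂ f₂. Then a₁ = a₂. After rewriting, f₁ b′ and f₂ b′ are both related to f (*from* b′). The induction hypothesis and FE give f₁ = f₂. ∎

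### 4.2 Identity extension

**Lemma 6.** Let the types and families above be in Type_k. Suppose that A = A′ and R ⇔ ≅. Suppose also that B x = B′ x′ and S x x′ ⇔ ≅ whenever R x x′. Then the two compound types are equal, and the lifted relation is equivalent to ≅.

*Proof.* Replace A′ by A. By UIP, R is now equivalent to equality. So B and B′ are pointwise equal, and by FE we may replace B′ by B. The compound types now coincide, and S x x is equivalent to equality. It remains to see that the lifted relation is equality. This is FE for ∀, a case analysis for Σ and +, and induction with FE for W. ∎

## 5 LevelRel Translation

### 5.1 Definition

Let t′ be t with each free variable x replaced by a fresh copy x′. We define a judgment Γ ⊩ A ▷ R, read "R is a relation for A", where R : A → A′ → Prop.

Here Γ is *annotated*: each declaration x : A or X :^α D → Type_k carries a relation R_A or R_D, assigned by ▷ in the preceding context. The translated context ⟦Γ⟧ contains:

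- for x : A, the variables x, x′ and a hypothesis x_r : R_A x x′;
- for X :^α D → Type_k, the variables X, X′, a relation X_r : ∀y y′, X y → X′ y′ → Prop, and a hypothesis X_c : ∀y y′, R_D y y′ → α(X_r y y′).

"Provable" means inhabited in **T** in the context ⟦Γ⟧. The clauses are:

- (abs) X t ▷ X_r t t′.
- (sort) Prop ▷ ↔, and Type_j ▷ = for j < k.
- (prf) If A lies in Prop and A ↔ A′ is provable, then A ▷ λ_ _, True.
- (low) If A is low and A = A′ is provable in Type_k, then A ▷ ≅.
- (form) 0 and 1 receive equality. If A ▷ R and B ▷ S (with x : A annotated by R for the binders), then ∀, Σ, + and W receive the lifted relation. For ∀ we require that Total R is provable or that B is solid.

The clauses overlap. For example, nat → nat receives both ≅ and the pointwise relation.

No relation mentions x_r or X_c. So replacing an annotation by a provably equivalent one changes neither what is provable nor what is derivable. When k ≥ 1, a direct induction shows that every type with a relation lies in Type_k.

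### 5.2 Correctness

**Lemma 7 (Substitution).** The judgment ▷ is stable under weakening. Suppose that a : A in Γ, that R_A a a′ is provable in ⟦Γ⟧, and that Γ, x:A, Δ ⊩ B ▷ S. Then

  Γ, Δ[a/x] ⊩ B[a/x] ▷ S[a/x, a′/x′].

*Proof.* Use induction on the derivation, together with those of the annotations of Δ, and keep the same clause at every step. Solidity and lying in a sort are preserved by substitution. For the provability conditions, substitute a, a′ and the proof of R_A a a′ for x, x′ and x_r. Weakening is similar. ∎

The next lemma is what permits implicit cumulativity.

**Lemma 8.** Let Γ ⊩ A ▷ R.

(a) If A lies in Prop, then A ↔ A′ and ∀p p′, R p p′ are provable.

(b) Let k ≥ 1. If A is low, or if the derivation does not use (abs), then A = A′ and R ⇔ ≅ are provable.

*Proof.* Both parts are by induction on the derivation.

(a) By (F2), the last clause is (prf), (low), or (form) for ∀. The first case is immediate. In the second, transport along A = A′ gives the equivalence, and PI gives p ≅ p′.

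In the third, A is ∀x:A₁, A₂, where A₂ lies in Prop. So A₂ is not solid, and the relation for A₁ is provably total. The induction hypothesis for A₂ and Lemma 1(a) give A ↔ A′. The lifted relation is complete because the relation for A₂ is complete at related arguments.

(b) Suppose first that A lies in Prop. Then (a) and PE give A = A′. The relation R is complete by (a), and ≅ is complete by PI.

Otherwise, consider the last clause, which is not (prf). It is not (abs), by assumption or by (F2). The case (low) is immediate. For (sort), 0 and 1, the type A′ is A and R is equivalent to equality; for Prop this is PE. In the remaining cases of (form), the components satisfy the hypothesis of (b), using (F2) when A is low. Apply the induction hypothesis and Lemma 6. ∎

**Lemma 9 (Uniqueness).** If Γ ⊩ A ▷ R and Γ ⊩ A ▷ S, then R ⇔ S is provable.

*Proof.* Use induction on the first derivation. If either derivation ends in (prf), both relations are complete by Lemma 8(a). If either ends in (low), both are equivalent to ≅ by Lemma 8(b).

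Otherwise, by (F1), they end in the same clause, applied to the same parts. For (abs), (sort), 0 and 1, the relations coincide. In the remaining cases, the relations for the first component are equivalent by induction. The two derivations for the second component can therefore be read in the same annotated context. By induction, their relations are equivalent at related arguments. Hence the lifted relations are equivalent. ∎

**Theorem 1 (Abstraction Theorem).** Every accepted context Γ has an annotation. For any annotation:

1. If Γ ⊢ A :: α, then A ▷ R for some R such that α(R) is provable.
2. If Γ ⊢ t : A, then A ▷ R for some R such that R t t′ is provable.

In particular, if Γ ⊢ φ : Prop, then φ ↔ φ′ is provable and any two proofs of φ and φ′ are related. When k = 0, the axiom PE is not used.

*Proof.* Use simultaneous induction on the derivations. Annotations exist by part 1. By Lemma 9, an induction hypothesis applies to *every* relation for the type in question, and we use this freely. Conversion and shrinking a class need no argument.

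*Types.*

- (Abs): apply X_c to the proof that t and t′ are related.
- (Sort): equality is iso. The relation ↔ is total, and it is one-to-one by PE.
- (El): if t : Prop, then t ↔ t′. So (prf) applies, and the complete relation is iso by PI. If t : Type_j, then t = t′ in Type_j and hence in Type_k. So (low) applies, and ≅ is iso.
- (Form): the side condition of the rule gives that of (form), and Lemma 5 gives the class.

*Propositions.* In each case we must prove an equivalence.

- (Conn) is clear.
- (Quant) and (Eq) are the two parts of Lemma 1.
- (QuantT): the induction hypothesis gives φ ↔ φ′ for all X, X′, X_r and X_c. By Lemma 2, any X or X′ can be completed to such a tuple. Now argue as in Lemma 1(a).

*Terms.*

- A variable x is related to x′ by x_r.
- For λ and the constructors, the induction hypotheses are exactly what the lifted relation demands. Lemma 7 supplies the relations for instantiated types.
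- For an application f a, instantiate the lifted relation at a and a′. This gives S a a′ (f a) (f′ a′), and B[a/x] ▷ S a a′ by Lemma 7.
- For an eliminator E, let its motive have the relation S z z′. We prove S z z′ (E z) (E′ z′) for all related z and z′, and then instantiate using Lemma 7. For 1, Σ and +, analyse z and z′. Different injections are unrelated, and the other cases are the induction hypotheses for the branches. For W, use induction on z and analyse z′. Related trees have related labels and related subtrees. The recursive results on related subtrees are related by the inner induction. These are the hypotheses under which the two step terms are related.
- If 0 or False is eliminated, then ⟦Γ⟧ is inconsistent, and the motive has a relation by part 1.
- For transport of u along e : a = b, we know S a a′ u u′ and need S b b′ (e⁎u) (e′⁎u′). Eliminate e and e′. This is possible because S does not depend on a proof that its indices are related.
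- (Proof): use (prf).
- (Cum): on related arguments, t and t′ are equal in s, using PE if s is Prop. Hence they are equal in Type_j.
- (Const): by induction, D has a relation in the empty context. The clauses add only ordinary variables to a context, so this derivation does not use (abs). By Lemma 8(b), the relation is equality. Since c is closed, c′ is c.

The axiom PE was used only in cases that require k ≥ 1. ∎

For isomorphisms the classes disappear altogether.

**Corollary 1.** Let k ≥ 1. Consider the type theory with sorts Prop ≤ Type₀ ≤ … ≤ Type_k, in which Type_k is a top sort and has no type. Give it ∀, Σ, +, W, 0, 1, the logical connectives, equality, and families of abstract types in Type_k. Every proposition of this theory is uniform under isomorphisms of the abstract types. This remains true after adding quantifiers over such families and all closed terms of **T** of low type.

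*Proof.* Give every abstract type the class iso. By induction, every accepted type then has class iso, so all side conditions on classes hold. What remains of Section 2.3 includes the usual rules of this theory, written with their presuppositions. Apply Theorem 1. ∎

By cumulativity, the abstract types may be instantiated with types from any universe up to Type_k, in particular from Set.

At k = 0, Theorem 1 covers the propositions of CoC⁻ over interfaces made of families of sets, predicates and operations, all with arguments in Set or Prop. To see this, put the proposition in normal form. Each bound variable then has a type in Set or Prop. Each such type is a product or an applied interface variable, and each term that is not a proof is a λ or an applied variable. An induction on the normal form accepts all of these, with class iso for the types in Set or Prop.

### 5.3 Completeness

A *simple interface* Sig(X₁, …, X_n) is a type built from the X_j and closed types by →, × and +. Predicates are included, since Prop is a closed type. Given relations R_j, let Sig(R⃗) be the lifted relation, with equality at closed types.

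A *monomial* is a type E × X_{j₁} × … × X_{j_a}, where E is closed and a ≥ 0. When a = 0 we read it as E × 1. A simple interface is *first-order* if it is a finite product of types

  μ → μ₁ + … + μ_r,

where μ and the μ_t are monomials.

Fix a level i and classes α₁, …, α_n. A *structure* M consists of types X⃗ : Type_i and m : Sig(X⃗). For structures M = (X⃗, m) and N = (Y⃗, n), define the proposition

  M ∼ N := there exist R⃗ such that α_j(R_j) for all j, and Sig(R⃗) m n.

Let P be *any* closed predicate of **T** on structures. It may use all universes, inductive types and axioms. We call P *uniform* if **T** proves M ∼ N → (P M ↔ P N) for all M and N.

**Theorem 2 (Completeness).** Assume one of the following:

- (A) Sig is simple and every α_j is iso;
- (B) Sig is first-order and the α_j are arbitrary.

For every P there are a level k > i and a proposition Q, accepted in the context X_j :^{α_j} Type_k, m : Sig(X⃗), such that **T** proves

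  Q M ↔ ∃N, M ∼ N ∧ P N

for all structures M. Consequently, P is uniform if and only if it is provably equivalent to an accepted proposition.

*Proof.* Choose k so that Type_i, Prop and the closed types in Sig are low. Then Sig(X⃗) is an accepted type with the relation Sig(R⃗), up to ⇔. So accepted propositions are uniform by Theorem 1.

If Y⃗ : Type_i are ordinary variables, then they and Sig(Y⃗) have class iso. So P is accepted by (Const), and P (Y⃗, n) is accepted.

It suffices to construct an accepted Q such that **T** proves

  (i) P M → Q M,  (ii) Q M → ∃N, M ∼ N ∧ P N.

Indeed, if M ∼ N and P N, then Q N by (i), and Q M by Theorem 1. This gives the stated equivalence. If P is uniform, then (i) and (ii) give P M ↔ Q M.

*Case (A).* Define

  Q M := ∃ Y⃗ n f⃗ g⃗, P (Y⃗, n) ∧ (each g_j is inverse to f_j) ∧ Sig(R⃗) m n,

where f_j : X_j → Y_j, g_j : Y_j → X_j and R_j x y := (f_j x = y). Every type that is quantified over or compared here has class iso, so Q is accepted.

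For (i), take N := M and identity functions. The relation Sig(=) is equality by Lemma 6, so it relates m to m. For (ii), the graph of a bijection is iso.

*Case (B).* We can no longer quantify over functions out of X_j, or always compare its elements. Instead we compare M with a structure in Type_i through the terms of the interface.

**Step 1: one carrier.** Let Z_M := 1 + X₁ + … + X_n, with injections ι_j and first summand ⊥. Consider an interface function p with domain E × X_{j₁} × … × X_{j_a}. Given e : E and z⃗ : Z_M^a, the *call* of p applies it to e and the contents of z⃗. The call fails if some argument is in the wrong summand. We define:

- an *observation* o_p(e, z⃗) : 1 + E₁ + … + E_r, where E_t is the closed factor of μ_t. It reports failure, or else the summand of the result together with its closed component;
- an *operation* u_{p,q}(e, z⃗) : Z_M for each q up to the largest number of abstract factors in a μ_t. It returns the q-th abstract component of the result, or ⊥ if there is none;
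- for each j with one ∈ α_j, an *observation* eq_j(z₁, z₂) : Prop. It is x₁ = x₂ when z₁ = ι_j x₁ and z₂ = ι_j x₂, and False otherwise.

These finitely many terms are accepted. They use only case analysis, the interface functions, and equality at types whose class contains one.

**Step 2: terms.** For a low type G, let Tm(G) be the W-type of terms built from variables in G and nodes u(e; t₁, …, t_a), one kind of node for each operation u. Its labels form a finite sum of low types, and its arities are finite. So it has class iso.

For γ : G → Z_M, define ev_γ : Tm(G) → Z_M by recursion, interpreting each node by its operation. This is accepted. The step analyses the label s with motive (arity s → Z_M) → Z_M, and Z_M is solid.

The same definitions apply to N = (Y⃗, n). For γ : G → Z_M and δ : G → Z_N, let Agree(γ, δ) be the conjunction, over all observations o, of

  ∀e t⃗, o^M(e, ev_γ t⃗) = o^N(e, ev_δ t⃗).

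For eq_j the argument e is absent.

**Step 3: the proposition.** Let J := {j | tot ∈ α_j}. With j ranging over J in the families f, C, g and h, define

  Q M := ∃ (Y⃗ : Type_i) (n : Sig Y⃗) (f_j : Y_j → X_j),
     P (Y⃗, n) ∧ ∀ (C_j : Type_i) (g_j : C_j → X_j), ∃ (h_j : C_j → Y_j), Agree(γ, δ).

Here G is the sum of the types C_j + Y_j for j ∈ J. For c : C_j and y : Y_j, the valuations are

  γ c = ι_j (g_j c),  γ y = ι_j (f_j y),  δ c = ι_j (h_j c),  δ y = ι_j y.

The types Y_j → X_j and C_j → X_j have class {tot}, because their domains are iso and j ∈ J. All other quantifier domains are built from low types and are iso. The equations in Agree are at closed low types. So Q is accepted.

**Step 4: proof of (i).** Take N := M, f_j := id and h_j := g_j. Then γ and δ coincide.

**Step 5: proof of (ii).** Assume Q M. The carriers of M lie in Type_i, so we may take C_j := X_j and g_j := id. We obtain h_j : X_j → Y_j with Agree(γ, δ). Define

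  S z w := ∃t, ev_γ t = z ∧ ev_δ t = w,  R_j x y := S (ι_j x) (ι_j y).

Each operation preserves S: take witnesses for its finitely many arguments and put them under a node. Each observation takes equal values on S-related arguments, by Agree. We check the three parts of M ∼ N.

- *Totality.* For j ∈ J, the variables of G witness R_j x (h_j x) and R_j (f_j y) y.
- *One-to-one.* Let one ∈ α_j, R_j x y₁ and R_j x y₂. The observation eq_j gives (x = x) = (y₁ = y₂), so y₁ = y₂. The other half is symmetric.
- *The interface.* Apply p in M and in N to related arguments. Neither call fails. By o_p, the results lie in the same summand and have equal closed components. By the u_{p,q}, their abstract components are related. Thus Sig(R⃗) m n.

Hence M ∼ N, and P N holds by assumption. ∎

For a predicate P that is not uniform, Theorem 2 shows that Q is its strongest uniform consequence. The theorem does not decide uniformity, since the proof of Q M → P M uses the uniformity of P.

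### 5.4 Limitations of the LevelRel translation

Type_k is not an accepted type. Interfaces therefore cannot contain operators from Type_k to Type_k, or operations polymorphic over Type_k. Nor can a type in Type_k be computed by recursion, unless it is low. Operators, polymorphism and large elimination over the low universes are all allowed.

IsoRel does handle such interfaces at level 0, and the two translations can be combined. Suppose Q is accepted with class iso over an interface built from abstract types by →. Theorem 1 gives Q M ↔ Q N for related structures, and the complete relation between equivalent propositions is iso. This is the witness that IsoRel requires for Q. Substituting it for a variable in the abstraction theorem of Anand and Morrisett adds Q to CoC⁻ as an opaque constant.

We do not prove completeness for dependent interfaces, or for higher-order interfaces with classes other than iso.

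## 6 Applications

Take k = 1 and X :^iso Type₁. The types Set → Set, ∀A B : Set, M A → (A → M B) → M B and X → M nat all have class iso. So `denotEq` is accepted as written, and Theorem 1 proves it invariant under isomorphisms that respect `seq`. We may add a unit, the monad laws, or any closed side condition on M and `bind`. A side condition may even use a choice operator, since it enters through (Const) once k is large enough.

Anand and Morrisett study an interface for λ-terms with two abstract types, Tm and BTm, a substitution operation, and a function that classifies a term and returns its parts. After uncurrying and writing the result type as a sum, this interface is first-order. They prove observational equivalence uniform for a total relation on Tm and an arbitrary relation on BTm. These weak assumptions matter because α-equality is not one-to-one. By Theorem 2(B), *every* Coq proposition that is uniform under these assumptions has an equivalent form from which LevelRel derives uniformity under exactly these assumptions.

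## 7 Related Work and Conclusion

The properties Total and OneToOne, Lemma 1 and the table behind Lemma 5 come from Anand and Morrisett [2017]. They attach the proofs of these properties to the relations, which is the source of their difficulties with cumulativity. Relations that take no proof arguments appear in the work of Takeuti [2001] on the λ-cube. Assigning relations by a judgment and then proving uniqueness follows Allen [1987]. Heterogeneous equality is due to McBride [2002].

Univalent parametricity [Tabareau et al. 2021] treats all universes by assuming univalence. Trocq [Cohen et al. 2024, 2025] tracks how much structure each relation needs, and avoids univalence when it can. It already handles quantifiers over a universe without that axiom. It also has one-directional classes, which we do not consider. However, its generic rules for a quantifier over Set → Set require a functional relation on Set, and its universe rule obtains one from univalence. Thus `denotEq` falls outside its univalence-free rules. The transfer tactic of Chen and Raggi [2026] for Lean works from a database of registered rules.

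The closest result to Corollary 1 is the *external univalence* of Bocquet [2022]. He shows that type expressions preserve equivalences in theories with Tarski universes and no coding function. He needs neither UIP nor univalence, and he notes that coding functions would force univalence. The idea of keeping abstract types outside the universes, and relating those universes by equality, is present there. Theorem 1 realizes it for cumulative Russell universes with an impredicative Prop. It also adds quantification over the top universe and relations weaker than equivalences. His results do not include a converse.

The relation S in Step 5, which pairs the values of a common term, is the classical way to obtain a correspondence from observational equivalence [Schoett 1990; Mitchell 1991]. Theorem 2(B) is in the spirit of the preservation theorems for first-order logic without equality [Casanovas et al. 1996]. The new ingredient is the formula of Step 3, which expresses the existence of a correspondence of any prescribed classes using only what those classes permit.

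**Conclusion.** Uniformity of propositions extends to every universe level in a theory with proof irrelevance, provided that the abstract types sit at the top. The bound on levels and the axioms are both necessary. For the interfaces of Theorem 2, no sound translation can prove the uniformity of a proposition that is not equivalent to one accepted by LevelRel.
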